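\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\opt}{\mbox{\sc opt}\xspace}
\newcommand{\fcfs}{\mbox{\sc fcfs}\xspace}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\entropy}{\mathcal{H}}

\title{A Short Analysis of First Come First Served\\
       for Online Slot Allocation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Why is it best to hand out slots in order of first request, and why does
doing so lose a harmonic factor? Khare, Mathieu and Young proved that
First Come First Served (\fcfs) is an optimal online algorithm for
{\em Online Slot Allocation}, with competitive ratio $1+H_{n-1}$ for
general costs, $2$ for concave costs, and asymptotically $1$ for
logarithmic costs.

We give a short, self-contained proof of the whole result.
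Optimality follows from one summation by parts.
The harmonic bound follows from one counting inequality for exponential
clocks, in which $H_k$ appears as the expected maximum of $k$ exponential
random variables.
Neither argument uses induction, a game tree, or a potential function.
\end{abstract}

\section{Introduction}

An algorithm that serves random requests from an unknown distribution
learns something from the order in which they come: popular items tend to
appear early. {\em Online Slot Allocation (OSA)}, introduced by Khare,
Mathieu and Young~\cite{KMY}, measures how much this information is worth.

An instance $(f,c)$ has $n$ items with hidden frequencies
$f_1,\ldots,f_n>0$ and $n$ slots with known costs
$0\le c_1\le\cdots\le c_n$. Requests are independent, and each names item
$i$ with probability proportional to $f_i$. When an item first appears, an
{\em online} algorithm, which sees $c$ and the requests but never $f$, must
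give it an empty slot for good. Giving slot $j$ to item $i$ costs $f_ic_j$.
The offline optimum, \opt, matches higher frequencies to cheaper slots.
The {\em competitive ratio} on a class of instances is the least $\lambda$
such that the algorithm's expected total cost is at most $\lambda\cdot\opt$
throughout the class. {\em First Come First Served} (\fcfs) always hands
out the cheapest empty slot.

The main result of~\cite{KMY} is that no online algorithm has a better
ratio than \fcfs, and that this ratio is $1+H_K$ when $K$ slots have
non-maximum cost, $2$ for concave costs, and asymptotically $1$ for
logarithmic costs. We prove all of it
(Theorems~\ref{thm:optimal}, \ref{thm:upper} and~\ref{thm:lower}), along
with its application to Huffman coding (Theorem~\ref{thm:huffman}).
Most of the work in~\cite{KMY} goes into two steps, the optimality of \fcfs
and the upper bound $1+H_K$. Our contribution is a direct proof of each.
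The other steps were already short. For those we streamline the arguments
of~\cite{KMY} and claim no new idea.

\subsection*{Related work.}

\paragraph{Optimality.}
The proof in~\cite{KMY} passes from online algorithms to unbiased ones,
then to stateless ones by replacing subtrees of an infinite game tree, then
to deterministic ones, and finally to \fcfs by an inductive exchange
argument. We keep two of its ingredients: renaming the items at random, and
comparing the two orders of a pair of consecutive draws.
Identity~\eqref{eq:parts} replaces the rest.

\paragraph{The harmonic bound.}
The proof in~\cite{KMY} generates the order of the items by randomly
merging two lists, and charges each step of the merge after determining the
conditional law of the part of a list that is still undecided.
The shortest other route we know adapts the analysis of
$k$-means++~\cite{AV} in Dasgupta's form~\cite{Dasgupta}, recently
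sharpened in~\cite{KN,Reddy}. That route sets up a potential, the number of
wasted draws times the average frequency of the heavy items not yet drawn.
It shows that a useful draw does not raise the potential in expectation,
bounds the rise caused by a wasted draw, and sums over the draws.
Both proofs follow the process step by step. Ours looks only at the
final sample.

\paragraph{Exponential clocks.}
Representing sampling without replacement by exponential clocks is
standard (see e.g.~\cite{ES}). Gupta, Pittu, Svensson and
Yuan~\cite[\S1.1]{GPSY}, studying explainable clustering, consider the
weight of the last item drawn, which is the case $k=n-1$ of our
Lemma~\ref{lem:tail}. For that case they describe an induction that gives
the factor $1+H_{n-1}$, and an argument using clocks and entropy that gives
$2+\ln(n-1)$. The leave-one-out threshold $\tau_s$ in our proof comes from
the analysis of priority sampling by Duffield, Lund and Thorup~\cite{DLT};
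see also Daliri et al.~\cite{Daliri}. What we add is
inequality~\eqref{eq:count}, with which this device gives the exact factor
for every $k$.

\paragraph{Move-to-front.}
The order of first requests has the same law as the stationary
move-to-front list. The pairwise comparison that we use for concave and
logarithmic costs is classical in that setting~\cite{Rivest}, as is the use
of Jensen's inequality with a universal code~\cite{BSTW,Elias}.

\subsection*{Open problems.}
Can the argument of Lemma~\ref{lem:tail} accommodate weights that decrease
during sampling, as they do in $k$-means++?
We also do not address the question in~\cite{KMY} of the exact
non-asymptotic ratio for logarithmic costs.

\subsection*{Preliminary.}
We write $f(i)$ for $f_i$ and $c(j)$ for $c_j$ when convenient.
The symbol $\log$ means $\log_2$, and $H_k=\sum_{u=1}^k 1/u$.
Scaling $f$ changes no ratio, so except in Section~\ref{sec:lower} we take
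$\sum_i f_i=1$. The entropy of $f$ is $\entropy(f)=\sum_i f_i\log(1/f_i)$.

Let $i_1,\ldots,i_n$ list the items in order of first request. This is a
sample without replacement from $f$: each $i_t$ is drawn from the remaining
items with probability proportional to frequency. The expected cost of an
algorithm $\calA$ is denoted $\calA(f,c)$, so that
$\fcfs(f,c)=E\big[\sum_t c_t\,f(i_t)\big]$.
Permuting $f$ changes neither $\fcfs(f,c)$ nor $\opt(f,c)$.

\section{FCFS is an optimal online algorithm}\label{sec:optimal}

\begin{theorem}\label{thm:optimal}
For every online algorithm $\calA$ and every instance $(f,c)$, the average
of $\calA(f\circ\pi,c)$ over all permutations $\pi$ of $[n]$ is at least
$\fcfs(f,c)$. Consequently, \fcfs has the smallest competitive ratio on
every class of instances that is closed under permuting the frequencies.
\end{theorem}

The idea is to rename the items so that the name of a new item says nothing
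about its frequency. An algorithm that holds back a cheap slot is then
betting that a later item is more frequent than the current one, and no
such bet is favorable.

\begin{proof}
Draw the requests from $f$, and independently draw a uniform permutation
$\sigma$ of $[n]$. Run $\calA$ on these requests, always presenting item
$i_t$ under the name $\sigma(t)$, and let $j_t$ be the slot that this item
gets. Whatever the requests are, the renaming $i_t\mapsto\sigma(t)$ is a
uniform permutation, so it is independent of the requests. Thus $\calA$ is
being run on a uniformly permuted copy of $f$, and the average in the
theorem equals $E\big[\sum_t c(j_t)f(i_t)\big]$.

Let $D_t=\sum_{s\le t}\big(c(j_s)-c(s)\big)$. Then $D_t\ge0$, since no $t$
slots cost less than the first $t$, and $D_0=D_n=0$. Summing by parts,
\begin{equation}\label{eq:parts}
\sum_{t=1}^n c(j_t)f(i_t)\;-\;\sum_{t=1}^n c(t)f(i_t)
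~=~\sum_{t=1}^{n-1}D_t\,\big(f(i_t)-f(i_{t+1})\big).
\end{equation}
It remains to show that each term on the right has non-negative
expectation.

Fix $t<n$. Condition on $\sigma$, on the random bits of $\calA$, and on the
sequence of all requests strictly before the first request for $i_t$.
This determines $j_1,\ldots,j_{t-1}$. It also determines $j_t$, because the
next name that $\calA$ sees is $\sigma(t)$ whichever item $i_t$ is.
So $D_t$ is a non-negative constant. Let $R$ be the total frequency of the
items not yet requested. For any two such items $a\ne b$, the conditional
probability that $(i_t,i_{t+1})=(a,b)$ is
\[
\frac{f_a}{R}\cdot\frac{f_b}{R-f_a}.
\]
When $f_a\ge f_b$, this is at least the probability of $(b,a)$. Hence
$f(i_t)-f(i_{t+1})$ has non-negative conditional expectation, as required.

For the last assertion, take any $(f,c)$ in the class. Some permuted copy
of it, which lies in the class and has the same \opt, costs $\calA$ at
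least $\fcfs(f,c)$.
\end{proof}

\section{Upper bounds on the competitive ratio of FCFS}\label{sec:upper}

Call $c$ {\em concave} if the increments $c_{j+1}-c_j$ are non-increasing.
Call $c$ {\em logarithmic} if $c_j=\log j+O(\log\log j)$. Precisely, we put
$\varphi(x)=\log(2+x)$ and require $|c_j-\log j|\le C\varphi(\log j)$ for
all $j$, where $C$ is a constant. The constants hidden by $O(\cdot)$ below
depend only on $C$.

\begin{theorem}\label{thm:upper}
Let $(f,c)$ be an instance of OSA.
\begin{itemize}
\item[(i)] If $K$ slots have non-maximum cost, then
  $\fcfs\le(1+H_K)\,\opt$.
\item[(ii)] If $c$ is concave, then $\fcfs\le2\,\opt$.
\item[(iii)] If $c$ is logarithmic, then
  $\fcfs\le\entropy(f)+C\varphi(\entropy(f))$ and
  $\entropy(f)\le\opt+O(\varphi(\opt))$.
  Hence $\fcfs\le\opt+O(\log(2+\opt))$.
\end{itemize}
\end{theorem}

The proof occupies the rest of this section. Number the items so that
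$f_1\ge\cdots\ge f_n$, which makes $\opt=\sum_i c_if_i$.
Let $Z_1,\ldots,Z_n$ be independent exponential variables of mean $1$, and
give item $i$ a clock that rings at time $T_i=Z_i/f_i$. The times are almost
surely distinct. Among any set of clocks, each rings first with probability
proportional to its frequency, and the clocks are memoryless. So we may
take $i_1,\ldots,i_n$ to be the order in which they ring.

\subsection*{Part (i) -- general costs.}

\begin{lemma}\label{lem:tail}
For $1\le k<n$, we have
$E\big[\sum_{t>k}f(i_t)\big]\le(1+H_k)\sum_{s>k}f_s$.
\end{lemma}

\begin{proof}
Items $1,\ldots,k$ are {\em large}, and the others are {\em small}.
Let $\tau$ be the $(k+1)$st ringing time. Item $i$ is {\em early} if
$T_i<\tau$ and {\em late} otherwise. We must bound the total frequency of
the late items. The small ones contribute at most $\sum_{s>k}f_s$.

Let $M=\max(Z_1,\ldots,Z_k)$. A late large item has frequency
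$f_i=Z_i/T_i\le M/\tau$. There are $k$ early items and $k$ large items, so
there are exactly as many late large items as early small ones. Therefore
\begin{equation}\label{eq:count}
\sum_{i\text{ large and late}}f_i
~\le~\sum_{s>k}\frac{M}{\tau}\,\mathbf{1}[s\text{ is early}].
\end{equation}
Fix $s>k$ and condition on all clocks other than $s$. This determines $M$,
and also the $k$th ringing time $\tau_s$ among those clocks. Item $s$ is
early exactly when $T_s<\tau_s$, and in that case $\tau=\tau_s$. So the
term for $s$ in~\eqref{eq:count} has conditional expectation
\[
\frac{M}{\tau_s}\,\big(1-e^{-f_s\tau_s}\big)~\le~Mf_s.
\]
Finally, $E[M]=H_k$: when $u$ of $k$ unit-rate clocks remain, the wait for
the next has mean $1/u$. Thus the large items contribute at most
$H_k\sum_{s>k}f_s$ in expectation.
\end{proof}

Since $c_{k+1}=c_k$ for $k>K$, the cost of filling the slots in the order
$i_1,\ldots,i_n$ is
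\[
\sum_{t=1}^n c_t\,f(i_t)~=~c_1+\sum_{k=1}^{K}(c_{k+1}-c_k)\sum_{t>k}f(i_t).
\]
The same formula with $i_t=t$ gives \opt. The coefficients are non-negative
and $H_k\le H_K$, so applying Lemma~\ref{lem:tail} to each term proves
Part~(i).

\subsection*{Part (ii) -- concave costs.}

Let $J_i$ be the slot that \fcfs gives to item $i$, that is, the number of
items $h$ with $T_h\le T_i$. For $h\ne i$ this event has probability
$f_h/(f_h+f_i)$, so
\begin{equation}\label{eq:rank}
E[J_i]~\le~\sum_{h=1}^n\min\Big(1,\frac{f_h}{f_i}\Big)
~=~i+\frac1{f_i}\sum_{h>i}f_h.
\end{equation}
Put $d_i=c_{i+1}-c_i$ for $i<n$, and $d_n=0$. As $d_1\ge\cdots\ge d_n=0$,
we have $c_j\le c_i+d_i(j-i)$ for all $i,j\in[n]$. Taking $j=J_i$ and
using~\eqref{eq:rank},
\[
\fcfs~=~\sum_i f_i\,E[c(J_i)]
~\le~\opt+\sum_i d_i\sum_{h>i}f_h
~=~\opt+\sum_h f_h(c_h-c_1)~\le~2\,\opt.
\]

\subsection*{Part (iii) -- logarithmic costs.}

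\begin{lemma}\label{lem:jensen}
Let $g$ be concave and non-decreasing on $[0,\infty)$.
If $c_j\le g(\log j)$ for all $j$, then $\fcfs\le g(\entropy(f))$.
\end{lemma}

\begin{proof}
By~\eqref{eq:rank}, $E[J_i]\le\sum_h f_h/f_i=1/f_i$.
Jensen's inequality, applied to $g$ and then to $\log$, gives
\[
\fcfs~\le~\sum_i f_i\,E[g(\log J_i)]
~\le~g\Big(\sum_i f_i\log E[J_i]\Big)~\le~g(\entropy(f)).\qedhere
\]
\end{proof}

Taking $g(x)=x+C\varphi(x)$ proves the first bound of Part~(iii).
For the second, let $q_j=1/\big(2j(1+\log j)^2\big)$. Grouping the indices
into the ranges $2^m\le j<2^{m+1}$ shows that
\begin{equation}\label{eq:q}
\sum_{j\ge1}q_j~\le~\sum_{m\ge0}\frac{1}{2(1+m)^2}~=~\frac{\pi^2}{12}~<~1.
\end{equation}
Hence $\sum_i f_i\log(q_i/f_i)\le\log\sum_i q_i<0$.
With $\mu=\sum_i f_i\log i$, this and Jensen's inequality give
\[
\entropy(f)~\le~\sum_i f_i\log\frac1{q_i}~\le~\mu+2\varphi(\mu)+1
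\qquad\text{and}\qquad
\mu~\le~\opt+C\varphi(\mu).
\]
Because $C\varphi(\mu)\le\mu/2+O(1)$, the inequality on the right implies
$\mu\le2\,\opt+O(1)$, so $\varphi(\mu)=O(\varphi(\opt))$.
The two inequalities now give $\entropy(f)\le\opt+O(\varphi(\opt))$,
which completes the proof of Theorem~\ref{thm:upper}.\qed

\section{Lower bounds for all online algorithms}\label{sec:lower}

\begin{theorem}\label{thm:lower}
Let $1\le K<n$. Every online algorithm for OSA with $n$ slots has
competitive ratio
\begin{itemize}
\item[(i)] at least $1+H_K$ on the 0/1 cost vector with $K$ zeros;
\item[(ii)] at least $2$ on concave 0/1 costs.
\end{itemize}
\end{theorem}

\begin{proof}
Part~(ii) is the case $K=1$ of Part~(i), since $(0,1,\ldots,1)$ is concave.
By Theorem~\ref{thm:optimal}, it is enough to prove Part~(i) for \fcfs.

As in~\cite{KMY}, take $K$ items of frequency $1$, and let the other items
share a total frequency $\epsilon\in(0,1)$. Then $\opt=\epsilon$.
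The $K$ items of frequency $1$ all come first with probability
\[
p~=~\prod_{u=1}^K\frac{1}{1+\epsilon/u}~\le~\frac1{1+\epsilon H_K}.
\]
In that event \fcfs pays $\epsilon$, and otherwise it pays at least $1$. So
\[
\frac{\fcfs}{\opt}~\ge~\frac{1-(1-\epsilon)p}{\epsilon}
~\ge~\frac{1+H_K}{1+\epsilon H_K},
\]
which tends to $1+H_K$ as $\epsilon\to0$.
\end{proof}

In particular, taking $K=n-1$, the optimal ratio for general costs is
exactly $1+H_{n-1}$.

\section{Application to online Huffman coding}\label{sec:huffman}

In online Huffman coding, an item receives a permanent binary codeword when
it is first requested. The codewords must be prefix-free, and the cost is
their average length under $f$. By Shannon's source coding
bound~\cite[Ch.~5]{CT}, every prefix-free code costs at least
$\entropy(f)$, so $\entropy(f)\le\opt$.

\begin{theorem}\label{thm:huffman}
There is an online Huffman coding algorithm whose expected cost on every
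$f$ is at most $\entropy(f)+2\log(1+\entropy(f))+2$.\footnote{This is at
most $5\,\entropy(f)$ when $\entropy(f)\ge1$. That comparison is stated
in~\cite{KMY} without a condition, but one is needed: for $n\ge2$ every
code costs at least $1$, while the entropy can be arbitrarily small.}
\end{theorem}

\begin{proof}
Let $g(x)=x+2\log(1+x)+2$ and $c_j=\lfloor g(\log j)\rfloor$.
Then $c_j\ge g(\log j)-1=\log(1/q_j)$, so $\sum_j2^{-c_j}<1$
by~\eqref{eq:q}. Kraft's theorem~\cite[Ch.~5]{CT} says that positive
integers $c_j$ with $\sum_j2^{-c_j}\le1$ are the codeword lengths of some
prefix-free binary code. Fix such a code in advance, treat its $j$th
codeword as a slot of cost $c_j$, and run \fcfs.
By Lemma~\ref{lem:jensen}, the expected cost is at most $g(\entropy(f))$.
\end{proof}

\end{document}
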